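\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nab}{\nabla_{\!x,y}}
\newcommand{\nabz}{\nabla_{\!x,z}}
\newcommand{\lap}{\Delta_{x,y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tTh}{\widetilde{\Theta}}

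\title{A short proof of the blow-up conditions\\ for gravity water-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Poyferr\'e's three blow-up criteria for gravity water-waves, in any dimension and over an arbitrary bottom. All three follow from one stronger statement: a solution continues as long as the depth and the Taylor coefficient stay away from zero and the velocity at the surface is in $L^1_tC^{1+\eps}_x$. The proof is an energy estimate on each dyadic block of Alinhac's good unknown. It needs no symbolic calculus, no paralinearization of the Dirichlet-Neumann operator and no Sobolev estimate of the pressure.
\end{abstract}

\section{Introduction}

This paper is about the continuation of solutions of the water-waves equations without surface tension. De Poyferr\'e~\cite{dP} proved three blow-up criteria for this system by making every step of the paradifferential reduction of~\cite{ABZ} tame. We obtain them together, by a more elementary argument.

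Let $d\geq1$. Points are written $(x,y)\in\R^d\times\R$, and $\nabla=\nabla_{\!x}$. The container is a connected open set $\mathcal O\subset\R^{d+1}$, and the fluid fills
\[
\Omega(t)=\{(x,y)\in\mathcal O:\ y<\eta(t,x)\},
\]
below the free surface $\Sigma(t)=\{y=\eta(t,x)\}$. The bottom $\Gamma=\partial\mathcal O$ may be rough or empty. We only ask that it lie at a positive depth $h$ under the surface:
\begin{equation}\label{eq:depth}
\{(x,y):\ y>\eta(t,x)-h\}\subset\mathcal O.
\end{equation}
The velocity is $v=\nab\phi$, where $\phi$ is harmonic and satisfies the Neumann condition on $\Gamma$ in the variational sense of Section~\ref{sec:var}. With $g>0$ the gravity and $P$ the pressure,
\begin{equation}\label{eq:euler}
\partial_tv+v\cdot\nab v=-\nab P-ge_y\quad\text{in }\Omega(t),\qquad P=0\quad\text{on }\Sigma(t),
\end{equation}
and the surface moves with the fluid. We set
\[
\psi=\phi|_\Sigma,\qquad u=(V,B)=v|_\Sigma,\qquad \zeta=\nabla\eta,\qquad N=(-\zeta,1),\qquad a=-\partial_yP|_\Sigma,
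\]
so that $\nabla\psi=V+B\zeta$, and $a$ is the Taylor coefficient. The Dirichlet-Neumann operator is $G(\eta)\psi=u\cdot N$. In terms of $D=\partial_t+V\cdot\nabla$, the Craig-Sulem-Zakharov system~\cite{CS,Za} reads
\begin{equation}\label{eq:ww}
D\eta=B,\qquad D\psi=\tfrac12|u|^2-g\eta.
\end{equation}

The Cauchy problem for large Sobolev data was solved by Wu~\cite{Wu1,Wu2} in infinite depth and by Lannes~\cite{La} over a smooth bottom. The solutions considered here are those of Alazard, Burq and Zuily. Write $\mathcal H^s=H^{s+\frac12}\times H^{s+\frac12}\times H^s\times H^s$ on $\R^d$.

\begin{thm}[\cite{ABZ,ABZe}]\label{thm:local}
Let $s>1+d/2$. Suppose that $(\eta_0,\psi_0,V_0,B_0)\in\mathcal H^s$, that \eqref{eq:depth} holds at $t=0$, and that $a_0\geq c>0$. Then \eqref{eq:ww} has a unique solution with $(\eta,\psi,V,B)\in C^0([0,T_0];\mathcal H^s)$, for a time $T_0>0$ bounded below in terms of $h$, $c$ and the norm of the data. On $[0,T_0]$, condition \eqref{eq:depth} holds with $h/2$, and $a\geq c/2$.

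Moreover, if $R$ is the variational extension of $g\eta+\frac12|u|^2$, then in the sense of distributions
\begin{equation}\label{eq:R}
\partial_t\phi=-R,
\end{equation}
and \eqref{eq:euler} holds with $P=R-gy-\frac12|v|^2$.
\end{thm}

We also recall that the Hamiltonian $\frac12\int_\Omega|v|^2+\frac g2\int\eta^2$ is conserved (see \cite{Za} and \cite[\S1.2]{ABZs}).

Christodoulou and Lindblad~\cite{CL} obtained a priori bounds as long as the curvature and the gradient of the velocity are controlled. Wang and Zhang~\cite{WZ} weakened the curvature condition to an $L^2\cap L^p$ bound in infinite depth, and vorticity was included in~\cite{WZZZ}. The criteria of~\cite{dP} require no bound on the curvature and allow any bottom. Related tame estimates are proved in~\cite{ABZs}, and a BMO criterion for $d=1$ in~\cite{HIT}. For bounded droplets with vorticity, Ifrim, Pineau, Tataru and Taylor~\cite{IPTT} proved continuation when the velocity is in $L^\infty_tC^{\frac12+\eps}\cap L^1_tW^{1,\infty}$ and the surface is in $L^\infty_tC^{1,\eps}\cap L^1_tC^{1,\frac12}$. Their condition on the velocity gradient is sharper than ours, while ours involves no norm of the surface.

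Let $h(t)$ be the largest $h$ in \eqref{eq:depth} and $c(t)=\inf_xa(t,x)$. For non-integer $r$ we write $C^r=W^{r,\infty}$.

\begin{thm}\label{thm:main}
Let $d\geq1$, $s>1+d/2$ and $\eps>0$. Let $T$ be the maximal existence time of a solution given by Theorem~\ref{thm:local}. If $T<\infty$, then one of the following quantities is infinite:
\[
\sup_{0\leq t<T}\frac1{h(t)},\qquad \sup_{0\leq t<T}\frac1{c(t)},\qquad \int_0^T\|(V,B)(t)\|_{W^{1+\eps,\infty}}\dd t.
\]
\end{thm}

This contains the three criteria of~\cite{dP}, which we restate.

\begin{cor}[Theorems 1.2, 1.3 and 1.4 of \cite{dP}]\label{cor:dP}
In the setting of Theorem~\ref{thm:main}, suppose that $T<\infty$ and that $1/h$ and $1/c$ are bounded on $[0,T)$. Then each of the following lists contains an infinite quantity, the time norms being taken on $(0,T)$.
\begin{enumerate}
\item For $\eps>0$: the $L^\infty_t$ norms of $\|\eta\|_{W^{1+\eps,\infty}}$, $\|u\|_{W^{\eps,\infty}}$ and $\|a\|_{W^{\eps,\infty}}$; the $L^1_t$ norms of $\|Da\|_{L^\infty}$ and $\|a\|_{C^{1/2}}$; the $L^3_t$ norms of $\|\nabla\eta\|_{C^{1/2}}$ and $\|u\|_{W^{1+\eps,\infty}}$.
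\item For $s>s_0>\frac12+\frac d2$ and $0<\eps<s_0-\frac12-\frac d2$: the $L^\infty_t$ norms of $\|(\eta,\psi,V,B)\|_{\mathcal H^{s_0}}$ and $\|a\|_{W^{\eps,\infty}}$; the $L^1_t$ norms of $\|Da\|_{L^\infty}$, $\|a\|_{C^{1/2}}$, $\|\nabla\eta\|_{C^{1/2}}$ and $\|u\|_{W^{1+\eps,\infty}}$.
\item For $s>s_0>\frac34+\frac d2$ and $0<\eps<\frac14$: the $L^\infty_t$ norm of $\|(\eta,\psi,V,B)\|_{\mathcal H^{s_0}}$; the $L^1_t$ norms of $\|\nabla\eta\|_{C^{1/2}}$ and $\|u\|_{W^{1+\eps,\infty}}$.
\end{enumerate}
\end{cor}

The proof has two parts. The first shows that the velocity controls the H\"older norms of $a$ and $\eta$. A Schauder estimate bounds $D^2u$, and interpolation in time between $u$ and $D^2u$ gives half a derivative on $Du=aN-ge_y$. The second part is an energy estimate for the dyadic blocks $\eta_j=\Delta_j\eta$ and $\omega_j=\Delta_j\psi-B\Delta_j\eta$. Written in terms of the velocity, the equations are polynomial. Hence $(\eta_j,\omega_j)$ solves the linearized system up to explicit integrals of products of increments, and one lemma estimates all of these. The Taylor coefficient only appears as a multiplier, so its Sobolev norm is never needed.

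Several ingredients are borrowed. The good unknown is due to Alinhac~\cite{Al}; for water-waves see~\cite{La,AM,ABZ}. The energy is that of the linearized system~\cite{BHL,La}, and the smoothing change of variables is a variant of the one in~\cite{La}. Commutators are written with increments as in~\cite{CET}. The material derivative of the pressure is estimated through a Dirichlet problem in~\cite{CL,dP,IPTT}, and a maximum principle for rough bottoms appears in~\cite{dP}. We use no estimate from these papers. Apart from Theorem~\ref{thm:local} and the conservation of energy, we rely only on textbook facts, chiefly the Schauder estimate and those recalled in Appendix~\ref{ap:LP}.

Section~\ref{sec:ell} collects the elliptic tools, and Section~\ref{sec:press} treats the pressure. Section~\ref{sec:loc} derives the equations for the blocks. Section~\ref{sec:orig} compares their energy with the original unknowns, Section~\ref{sec:energy} propagates it, and Section~\ref{sec:proof} concludes.

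\section{Elliptic regularity}\label{sec:ell}

From now on we consider a solution on $[0,T)$, with $T<\infty$, for which the three quantities of Theorem~\ref{thm:main} are finite. Our aim is to bound it in $\mathcal H^s$. We may decrease $\eps$ so that $\eps<\min(\frac12,s-1-\frac d2)$. The scaling $(t,x,y)\mapsto(\lambda^{1/2}t,\lambda x,\lambda y)$ preserves the equations and dilates the container. We may therefore assume
\begin{equation}\label{eq:hyp}
h(t)\geq10,\qquad a\geq c>0,\qquad \int_0^Tb\dd t<\infty,\qquad\text{where } b(t):=1+\|u(t)\|_{C^{1+\eps}}.
\end{equation}
The function $b$ is continuous. Constants $C$ depend only on $d,s,\eps$. Constants $K$ may depend on the solution, but not on $t$ or on the dyadic index $j$. The depth of a point is $\ell=\eta(t,x)-y$, and $\Omega_m=\{0<\ell<m\}$.

Let $X_t$ be the flow of $V$. By \eqref{eq:hyp} and Gr\"onwall's lemma, $\nabla X_t$ and $\nabla(X_t^{-1})$ are bounded in $C^\eps$. Since $\eta(t)\circ X_t=\eta_0+\int_0^tB\circ X_\tau\dd\tau$ and the energy is conserved,
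\begin{equation}\label{eq:basic}
\|\eta\|_{C^{1+\eps}}+\|\eta\|_{L^2}+\|v\|_{L^2(\Omega)}\leq K.
\end{equation}
In particular, $\ell$ is comparable to the distance to $\Sigma$.

\subsection{Variational solutions and the maximum principle}\label{sec:var}

Let $H^{1,0}(\Omega)$ be the space of $\Theta\in H^1_{\rm loc}(\Omega)$ with gradient in $L^2(\Omega)$ and zero trace on $\Sigma$. By the Meyers-Serrin theorem, this is the space used in~\cite{ABZ,ABZe}. The \emph{variational extension} of $f\in H^{1/2}$ is the unique $w$ with gradient in $L^2(\Omega)$ and trace $f$ such that $\int_\Omega\nab w\cdot\nab\Theta=0$ for all $\Theta\in H^{1,0}(\Omega)$. It is harmonic and belongs to $H^1(\Omega_{10})$. The potential $\phi$ is the variational extension of $\psi$.

\begin{lem}\label{lem:max}
Let $w,w'$ be variational extensions in $\Omega(t),\Omega(t')$, with $|\eta(t)-\eta(t')|<1$. On $\Omega(t)\cap\Omega(t')$, the function $|w-w'|$ is bounded by its supremum on the surface $y=\min(\eta(t),\eta(t'))$. In particular, $\|w\|_{L^\infty}\leq\|w|_\Sigma\|_{L^\infty}$.
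\end{lem}

\begin{proof}
Let $m$ be that supremum. The function $\Theta=(w-w'-m)^+$, extended by zero, is a test function in both domains. Subtracting the two variational identities gives $\int|\nab\Theta|^2=0$, so $\Theta=0$. Then exchange $w$ and $w'$. For the last claim, take $t'=t$ and $w'=0$.
\end{proof}

\subsection{The Schauder estimate}

\begin{lem}\label{lem:schauder}
Let $m\in\{1,\dots,9\}$. Let $w$ be bounded, and either in $H^1(\Omega_{m+1})$, or smooth in $\Omega_{m+1}$ and continuous up to $\Sigma$. If $\lap w=\dive_{x,y}F+f$, then
\[
\|w\|_{C^{1+\eps}(\Omega_m)}\leq K\big(\|w|_\Sigma\|_{C^{1+\eps}}+\|w\|_{L^\infty}+\|F\|_{C^\eps}+\|\ell^{1-\eps}f\|_{L^\infty}\big),
\]
where the last three norms are taken on $\Omega_{m+1}$.
\end{lem}

\begin{proof}
Suppose that $w|_\Sigma=0$, that $f$ is bounded, and that $w$ is locally $H^1$ up to $\Sigma$. Then the estimate, with $\|f\|_{L^\infty}$ as last term, is the classical one \cite[Theorem 8.32 and Corollary 8.36]{GT}, applied on pieces of unit size. Its constant is uniform by \eqref{eq:basic}.

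We reduce to this case. Subtracting the function $w|_\Sigma(x)$ makes the trace zero and only changes $F$. Next, extend $f$ by zero and let $M=\|\ell^{1-\eps}f\|_{L^\infty}$. Integrating first in $y$, we see that the integral of $|f|$ on any ball of radius $r$ is at most $CMr^{d+\eps}$. So the dyadic blocks of $f$ in $\R^{d+1}$ are bounded by $CM2^{k(1-\eps)}$. Hence $f=\dive_{x,y}\nab w_0-w_0$, where $w_0=(\lap-1)^{-1}f$ satisfies $\|w_0\|_{C^{1+\eps}}\leq CM$. Finally, if $w$ is only continuous up to $\Sigma$, Caccioppoli's inequality for $(\pm w-\tau)^+$, with $\tau\downarrow0$, shows that it is locally $H^1$ up to $\Sigma$.
\end{proof}

\subsection{Applications}

By \eqref{eq:basic} and the interior estimates for harmonic functions,
\begin{equation}\label{eq:interior}
\|\nab^kv\|_{(L^2\cap L^\infty)(\{\frac12\leq\ell\leq9\})}\leq K_k\qquad\text{for all }k\geq0.
\end{equation}
The traces of $\phi$ and $R$ are in $C^{1+\eps}$. By the two lemmas, $\phi$ and $R$ belong to $C^{1+\eps}(\Omega_9)$, locally uniformly in $t$. Thus $v$ is bounded and continuous up to $\Sigma$. The classical maximum principle in the strip $\Omega_9$ gives $|v|\leq\|u\|_{L^\infty}+K$ there, and Lemma~\ref{lem:schauder} yields
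\begin{equation}\label{eq:vlip}
\|v\|_{C^{1+\eps}(\Omega_8)}\leq Kb.
\end{equation}
It follows that $P\in C^{1+\eps}(\Omega_8)$, locally uniformly in $t$, with
\begin{equation}\label{eq:P}
\lap P=-|\nab v|^2,\qquad P|_\Sigma=0,\qquad \nab P|_\Sigma=-aN.
\end{equation}

By Lemma~\ref{lem:max}, $\phi$ and $R$ are continuous in time. As they are harmonic, so are their space derivatives inside the fluid. By \eqref{eq:R}, the Euler equations then hold classically. Let $\cD=\partial_t+v\cdot\nab$. We have $\cD\ell=(u-v)\cdot N$, so
\begin{equation}\label{eq:Dl}
|\cD\ell|\leq Kb\,\ell\quad\text{in }\Omega_8.
\end{equation}
We may therefore integrate \eqref{eq:euler} along a particle path and let the particle tend to the surface. This gives
\begin{equation}\label{eq:Du}
Du=aN-ge_y,\qquad\text{and in particular}\qquad DB=a-g.
\end{equation}

\section{Estimates of the pressure}\label{sec:press}

\begin{prop}\label{prop:press}
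There is $t_0<T$ such that, for $t_0\leq t\leq t'<T$,
\begin{gather}
|a|\leq K,\qquad |\nab v|^2\leq K\ell^{\eps-1}\quad\text{in }\Omega_8,\label{eq:abound}\\
\|(aN)(t')\circ X_{t'}-(aN)(t)\circ X_t\|_{L^\infty}\leq K\int_t^{t'}b.\label{eq:Da}
\end{gather}
\end{prop}

\begin{proof}
Take $t_0<t_1<T$ such that $\gamma=\int_{t_0}^Tb$ is small, and set
\[
\mu=1+\sup_{t_0\leq t\leq t_1}\ \sup_{\Omega_8(t)}\ \ell^{1-\eps}|\nab v|^2,
\]
which is finite by \eqref{eq:vlip}. We work on $[t_0,t_1]$. Until the last paragraph, $K$ is independent of $t_0$, $t_1$ and $\mu$.

\emph{Step 1: fixed time.} Integrating in $y$ and using \eqref{eq:interior}, we get $|v|\leq K\sqrt\mu$ in $\Omega_8$. By Lemma~\ref{lem:max} we have $|R|\leq K\mu$, so $|P|\leq K\mu$ in $\Omega_8$. Then \eqref{eq:P} and Lemma~\ref{lem:schauder} give
\begin{equation}\label{eq:P1}
\|P\|_{C^{1+\eps}(\Omega_7)}\leq K\mu.
\end{equation}
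Let $Z\in\Omega_6$, and consider $w=\nab P-\nab P(Z)$ on the ball of center $Z$ and radius $r=\ell(Z)/K$. There $|w|\leq K\mu r^\eps$. Since $v$ is harmonic, also $|\lap w|\leq2|\nab v||\nab^2v|\leq K\mu r^{\eps-2}$. The interior estimate $|\nab w(Z)|\leq C(r^{-1}\sup|w|+r\sup|\lap w|)$ shows that $|\nab^2P|\leq K\mu\ell^{\eps-1}$ in $\Omega_6$. As $\cD\nab v=-\nab^2P-(\nab v)^2$, we obtain
\begin{equation}\label{eq:P2}
\big|\cD|\nab v|^2\big|\leq K\mu b\,\ell^{\eps-1}\quad\text{in }\Omega_6.
\end{equation}

\emph{Step 2: a bound on $\cD P$.} In $\Omega_7$ we have
\[
|v|\leq K\min(b,\sqrt\mu),\qquad |\nab R|\leq K(\mu+\sqrt\mu\,b),
\]
and the product of these two bounds is at most $K\mu b$. The first bound also holds for $\partial_t\eta=u\cdot N$. By \eqref{eq:Du}, the trace $f=g\eta+\frac12|u|^2$ of $R$ satisfies
\[
|\partial_tf|=|g\,u\cdot N+u\cdot(aN-ge_y-V\cdot\nabla u)|\leq K\mu b.
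\]
For $t'$ close to $t$, Lemma~\ref{lem:max} gives
\[
|R(t')-R(t)|\leq\|f(t')-f(t)\|_{L^\infty}+\|\eta(t')-\eta(t)\|_{L^\infty}\max_{\tau\in\{t,t'\}}\|\nab R(\tau)\|_{L^\infty(\Omega_1(\tau))}.
\]
So $R$ is locally Lipschitz in time, with $|\partial_tR|\leq K\mu b$. Since $\partial_tP=\partial_tR+v\cdot\nab R$, we get
\begin{equation}\label{eq:P3}
|\partial_tP|+|v\cdot\nab P|\leq K\mu b\quad\text{in }\Omega_7.
\end{equation}

\emph{Step 3: comparison of two times.} Let $Y$ be the flow of $v$ from time $t$ to time $t'\geq t$, on $\Omega_5(t)$. By \eqref{eq:Dl}, for small $\gamma$ it changes depths by a factor in $[\frac56,\frac65]$. So the paths stay in $\Omega_6$, and $Y(\Omega_4(t))\supset\Omega_3(t')$. The map $Y$ is bi-Lipschitz and preserves volume, and by \eqref{eq:vlip}
\[
\|\nab Y-I\|_{C^\eps}\leq K\int_t^{t'}b.
\]
Let $P^*=P(t')\circ Y$ and $A_Y=(\nab Y)^{-1}(\nab Y)^{-T}$. Then $\dive_{x,y}(A_Y\nab P^*)=-|\nab v(t')|^2\circ Y$. Hence $w=P^*-P(t)$ vanishes on $\Sigma(t)$ and solves
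\[
\lap w=\dive_{x,y}\big((I-A_Y)\nab P^*\big)-\big(|\nab v(t')|^2\circ Y-|\nab v(t)|^2\big).
\]
In Lemma~\ref{lem:schauder}, the norms of $w$, $F$ and $f$ are all at most $K\mu\int_t^{t'}b$, by \eqref{eq:P3}, \eqref{eq:P1} and \eqref{eq:P2} respectively. Since $\nab P^*=(\nab Y)^T(\nab P(t'))\circ Y$, we conclude that
\begin{equation}\label{eq:P4}
\|(\nab P(t'))\circ Y-\nab P(t)\|_{C^\eps(\Omega_4(t))}\leq K\mu\int_t^{t'}b.
\end{equation}

\emph{Step 4: the bound on $\mu$.} The function $|\nab v|^2$ is subharmonic. For $Z\in\Omega_2$ and the ball $\mathcal B$ of center $Z$ and radius $r=\ell(Z)/K$, the divergence theorem gives
\[
|\nab v(Z)|^2\leq-\frac1{|\mathcal B|}\int_{\mathcal B}\dive_{x,y}\big(\nab P-\nab P(Z)\big)\leq Cr^{\eps-1}\|\nab P\|_{C^\eps(\Omega_3)}.
\]
For $2\leq\ell\leq8$ we use \eqref{eq:interior}. Together with \eqref{eq:P4} for $t=t_0$, this proves
\[
\mu\leq K\big(1+\|\nab P(t_0)\|_{C^\eps(\Omega_4(t_0))}+\gamma\mu\big).
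\]

Now fix $t_0$ so that $K\gamma\leq\frac12$. Then $\mu$ is bounded independently of $t_1$. The proposition follows from the definition of $\mu$ and the traces of \eqref{eq:P1} and \eqref{eq:P4} on $\Sigma$.
\end{proof}

We move the origin of time to $t_0$, and $X_t$ now denotes the flow from the new origin. Set $\alpha=\frac12+\frac\eps4$.

\begin{prop}\label{prop:half}
We have $\|u\|_{C^\alpha}\leq K$, and the function $\beta:=b+\|a\|_{C^\alpha}+\|\zeta\|_{C^\alpha}$ belongs to $L^1(0,T)$.
\end{prop}

\begin{proof}
This is Landau's interpolation argument in time. Let $U(t)=u(t)\circ X_t$, so that $\|U\|_{C^{1+\eps}}\leq Kb$ and $U'=(aN)\circ X_t-ge_y$. Let $0<\tau\leq T/2$. For each $t$, choose $t^*=t\pm\tau$ in $[0,T)$. Comparing $U'(t)$ with the difference quotient and using \eqref{eq:Da}, we get for $j\geq1$
\[
\|\Delta_jU'(t)\|_{L^\infty}\leq K\tau^{-1}2^{-j(1+\eps)}\big(b(t)+b(t^*)\big)+K\Big|\int_t^{t^*}b\,\Big|.
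\]
Integrate in $t$ and take $\tau=2^{-j(1+\eps)/2}\,T/2$. This gives $\int_0^T\|\Delta_jU'\|_{L^\infty}\dd t\leq K2^{-j(1+\eps)/2}$. Since $\alpha<(1+\eps)/2$ and $U'$ is bounded, summing over $j$ shows that $U'\in L^1_tC^\alpha$, and hence $U\in L^\infty_tC^\alpha$. Composing with $X_t^{-1}$, we find that $u\in L^\infty_tC^\alpha$ and that $a$ and $a\zeta$ are in $L^1_tC^\alpha$. As $a\geq c$ and $\zeta$ is bounded, $\zeta\in L^1_tC^\alpha$ as well.
\end{proof}

\section{Localization of the system}\label{sec:loc}

We use the notation of Appendix~\ref{ap:LP}: the blocks $\Delta_j$, the high-frequency part $f^\sharp$, the increments $\delta f$, the seminorm $|f|_j$ and the multilinear operators $\Pi_j$. Here $j\geq1$ and $\sigma=s+\frac12$. We abbreviate $\eta_j=\Delta_j\eta$, and similarly for $\psi$, $\zeta$ and the components of the velocity. Set
\[
\lambda_j=\min\big(2^{-j\eps/2},\,2^{-j/2}\beta\big)\geq2^{-j/2}.
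\]
By \eqref{eq:basic} and Proposition~\ref{prop:half},
\begin{equation}\label{eq:osc}
|u|_j\leq K\min(2^{-j}b,\,2^{-j/2}),\qquad |\zeta|_j\leq K\lambda_j\leq K.
\end{equation}

\subsection{The dynamic condition}

Define
\[
\omega_j=\psi_j-B\eta_j,\qquad m_j=2^{-j/2}\|u^\sharp\|_{L^2}+2^{-j}\|\zeta^\sharp\|_{L^2}.
\]

\begin{prop}\label{prop:dyn}
We have $D\omega_j+a\eta_j=F_j$, where
\begin{equation}\label{eq:F}
F_j(x)=\int k_j(x-x')\Big[\tfrac12(\delta B)^2-\tfrac12|\delta V|^2-\delta B\;\delta V\cdot\zeta(x')\Big]\dd x'.
\end{equation}
Moreover, $\|F_j\|_{H^{1/2}}\leq Kb\,m_j$.
\end{prop}

\begin{proof}
For any $f$, we have $D\Delta_jf=\Delta_jDf-\int k_j(x-x')\,\delta V\cdot\nabla f(x')\dd x'$. Apply this to the two equations \eqref{eq:ww}, and use $DB=a-g$. This gives
\[
D\omega_j+a\eta_j=\int k_j(x-x')\Big[\tfrac12|u(x')|^2-B(x)B(x')-\delta V\cdot\big(\nabla\psi(x')-B(x)\zeta(x')\big)\Big]\dd x'.
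\]
Now $u(x')=u(x)+\delta u$ and $\nabla\psi(x')-B(x)\zeta(x')=V(x)+\delta V+\delta B\,\zeta(x')$. The terms linear in the increments cancel, and the terms independent of $x'$ integrate to zero. What remains is \eqref{eq:F}.

Write $\zeta(x')=\zeta(x)+\delta\zeta$. Then $F_j$ is a sum of terms $\Pi_j(u,u)$ and $\Pi_j(u,u,\zeta)$ with bounded coefficients. By Lemma~\ref{lem:Pi} and \eqref{eq:osc},
\[
\|F_j\|_{L^2}\leq K|u|_j\big(\|u^\sharp\|_{L^2}+|u|_j\|\zeta^\sharp\|_{L^2}\big)\leq K2^{-j/2}b\,m_j.
\]
Next, differentiate \eqref{eq:F} in $x$. If the derivative falls on the kernel, we get $2^j$ times an expression of the same type. If it falls on an increment, we get $\nabla u(x)$ times terms $\Pi_j(u)$ and $\Pi_j(u,\zeta)$ with bounded coefficients. In both cases Lemma~\ref{lem:Pi} gives the $L^2$ bound $K2^{j/2}b\,m_j$. We conclude by interpolation between $L^2$ and $H^1$.
\end{proof}

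\subsection{Straightening the surface}

On the strip $\cS=\R^d\times(-2,0)$, let
\[
\rho(x,z)=z+\kappa(\nu zD_x)\eta(x),\qquad \theta=(\theta^x,\theta^z)=\nabz(\rho-z),
\]
where $\kappa$ is the cutoff of Appendix~\ref{ap:LP}. For each $z$, the function $\theta(\cdot,z)$ is the convolution of $\zeta$ with a kernel of $L^1$ norm at most $C$, and $|\theta^z|\leq C\nu\|\zeta\|_{L^\infty}$. We fix $\nu\in(0,1)$, independent of $t$, so that $|\theta^z|\leq\frac12$. Then $\Xi(x,z)=(x,\rho(x,z))$ is a bi-Lipschitz map from $\cS$ into $\Omega_3$, and $\frac12|z|\leq\ell\circ\Xi\leq\frac32|z|$. We write $\widetilde f=f\circ\Xi$ and $\tv=(\tV,\tB)$. By \eqref{eq:vlip} and \eqref{eq:abound},
\begin{equation}\label{eq:tv}
\|\nabz\tv(\cdot,z)\|_{L^\infty}^2\leq K\min(b^2,|z|^{\eps-1}).
\end{equation}

Let $M$ be the Jacobian matrix of $\Xi$ and $L=(\det M)M^{-1}$. Both matrices and their inverses are bounded by $K$. The chain rule and the divergence theorem give
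\begin{gather}
\nabz\tphi=M^T\tv=\tv+\tB\,\theta,\qquad L\tv=\tv+(\theta^z\tV,\,-\theta^x\cdot\tV),\label{eq:bilin}\\
\int_\cS L\tv\cdot\nabz\tTh=\int_{\R^d}\partial_t\eta\;\tTh(\cdot,0),\label{eq:flux}
\end{gather}
for all $\tTh\in H^1(\cS)$ vanishing near $z=-2$. The expressions in \eqref{eq:bilin} are affine in $\theta$ and linear in $\tv$, so $\Delta_j$ acts on them through the product formula \eqref{eq:leibniz}.

\subsection{The kinematic condition}

We measure $\omega_j$ with a Dirichlet form that does not involve the bottom. For $f\in H^{1/2}$, let $Hf\in H^1(\Omega_4)$ be the harmonic function equal to $f$ on $\Sigma$ and to $0$ on $\{\ell=4\}$. Set
\[
q(f,f')=\int_{\Omega_4}\nab Hf\cdot\nab Hf',\qquad q(f)=q(f,f).
\]
Since $Hf$ minimizes the Dirichlet integral and $\eta$ is Lipschitz, the trace theorem gives
\[
K^{-1}\|f\|_{H^{1/2}}^2\leq q(f)\leq K\|f\|_{H^{1/2}}^2.
\]
Finally, let
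\[
n_j=\|\tv^\sharp\|_{L^2(\cS)}+2^{-j}\|\zeta^\sharp\|_{L^2}+2^{-j(\sigma+1)}.
\]

\begin{prop}\label{prop:kin}
For all $f\in H^{1/2}$,
\begin{equation}\label{eq:kin}
\Big|q(\omega_j,f)-\int\big(\partial_t\eta_j+\dive(V\eta_j)\big)f\dd x\Big|\leq K\lambda_jn_j\|f\|_{H^{1/2}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:coer}
\|\tv_j\|_{L^2(\cS)}\leq K\big(q(\omega_j)^{1/2}+\lambda_jn_j\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: two identities.} Let $\rho_j=\Delta_j(\rho-z)$, so that $\nabz\rho_j=\Delta_j\theta$. Define
\[
\Phi_j=\Delta_j\tphi-\tB\rho_j,\qquad W_j=\Delta_j(L\tv)-\big(\partial_z(\rho_j\tV),\,-\dive(\rho_j\tV)\big).
\]
Then $\Phi_j\in H^1(\cS)$, and its trace at $z=0$ is $\omega_j$. Apply \eqref{eq:leibniz} to \eqref{eq:bilin}. The terms containing $\Delta_j\theta$ cancel against the corrections, and we are left with
\begin{equation}\label{eq:ids}
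\nabz\Phi_j=M^T\tv_j+O(\cR_j),\qquad W_j=L\tv_j+O(\cR_j),
\end{equation}
where $\cR_j=|\Pi_j(\theta,\tv)|+|\rho_j|\,|\nabz\tv|$. The correction in $W_j$ is divergence free, with vertical component $-\dive(V\eta_j)$ at $z=0$. So \eqref{eq:flux}, applied to $\Delta_j\tTh$, yields for the same test functions
\begin{equation}\label{eq:fluxj}
\int_\cS W_j\cdot\nabz\tTh=\int_{\R^d}\big(\partial_t\eta_j+\dive(V\eta_j)\big)\tTh(\cdot,0).
\end{equation}

\emph{Step 2: the errors.} At fixed $z$, Lemma~\ref{lem:Pi} and Bernstein's inequality give
\[
\|\cR_j\|_{L^2_x}\leq C|\theta|_j\|\tv^\sharp\|_{L^2_x}+C2^{-j}\|\nabz\tv\|_{L^\infty_x}\|\theta^\sharp\|_{L^2_x}.
\]
Here $|\theta|_j\leq C|\zeta|_j\leq K\lambda_j$ and $\|\theta^\sharp\|_{L^2_x}\leq C\|\zeta^\sharp\|_{L^2}$. The spectrum of $\theta(\cdot,z)$ lies in $\{|\xi|\leq2/(\nu|z|)\}$, so $\theta^\sharp$ vanishes unless $|z|\leq K2^{-j}$. On that interval, the integral of \eqref{eq:tv} is at most $K\lambda_j^2$. Therefore
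\begin{equation}\label{eq:err1}
\|\cR_j\|_{L^2(\cS)}\leq K\lambda_jn_j.
\end{equation}
On $\cS'=\R^d\times(-2,-1)$, the spectrum of $\rho-z$ lies in a fixed ball, so each of its $x$-derivatives is bounded by $K$ in $L^2\cap L^\infty$. By \eqref{eq:interior} and the chain rule, each $x$-derivative of $\tv$ and of $\nabla\tphi$ is bounded by $K$ in $L^2(\cS')$. Hence
\begin{equation}\label{eq:err2}
\|\Phi_j\|_{L^2(\cS')}+\|\tv_j\|_{L^2(\cS')}\leq K2^{-j(\sigma+2)}\leq K\lambda_jn_j.
\end{equation}

\emph{Step 3: two test functions.} Let $\chi(z)$ be smooth, equal to $1$ for $z\geq-1$ and to $0$ for $z\leq-\frac32$. Define $\Psi\in H^1(\Omega_4)$ by $\widetilde\Psi=\chi\Phi_j$, extended by zero. Let $\Theta\in H^1(\Omega_4)$ vanish on $\{\ell=4\}$. By a change of variables and \eqref{eq:ids},
\[
\int_{\Omega_4}\nab\Psi\cdot\nab\Theta=\int_\cS LM^{-T}\nabz(\chi\Phi_j)\cdot\nabz\tTh=\int_\cS W_j\cdot\nabz(\chi\tTh)+\mathcal E,
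\]
where
\[
|\mathcal E|\leq K\int_\cS\big(\cR_j+|\chi'|(|\Phi_j|+|\tv_j|)\big)\big(|\tTh|+|\nabz\tTh|\big).
\]
From \eqref{eq:fluxj}, \eqref{eq:err1}, \eqref{eq:err2} and Poincar\'e's inequality we get
\[
\Big|\int_{\Omega_4}\nab\Psi\cdot\nab\Theta-\int\big(\partial_t\eta_j+\dive(V\eta_j)\big)\Theta|_\Sigma\dd x\Big|\leq K\lambda_jn_j\|\nab\Theta\|_{L^2}.
\]
The function $\Psi-H\omega_j$ belongs to $H^1_0(\Omega_4)$, so its gradient is orthogonal to that of every $Hf$. The choice $\Theta=Hf$ therefore gives \eqref{eq:kin}. The choice $\Theta=\Psi-H\omega_j$ gives $\|\nab(\Psi-H\omega_j)\|_{L^2}\leq K\lambda_jn_j$, so that
\[
\|\nab\Psi\|_{L^2}\leq q(\omega_j)^{1/2}+K\lambda_jn_j.
\]
This proves \eqref{eq:coer}: use \eqref{eq:ids} and \eqref{eq:err1} where $z>-1$, and \eqref{eq:err2} where $z<-1$.
\end{proof}

\section{Estimates of the original unknowns}\label{sec:orig}

The energy is
\[
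E=\sum_{j\geq1}2^{2j\sigma}E_j,\qquad E_j=q(\omega_j)+\int a\,\eta_j^2\dd x.
\]

\begin{prop}\label{prop:orig}
The function $E$ is locally bounded on $[0,T)$, and
\begin{gather}
\|\eta\|_{H^\sigma}^2+\|u\|_{H^s}^2+\sum_{j\geq1}2^{2j\sigma}(m_j^2+n_j^2)\leq K(1+E),\label{eq:orig}\\
\|\psi\|_{H^\sigma}^2\leq K\big(E+\|\psi\|_{L^2}^2\big).\label{eq:psi}
\end{gather}
\end{prop}

\begin{proof}
We start with the upper bound. From $\nabla\psi=V+B\zeta$ and \eqref{eq:leibniz},
\[
\nabla\omega_j=V_j+B_j\zeta+\Pi_j(B,\zeta)-\eta_j\nabla B,\qquad\text{so}\qquad\|\nabla\omega_j\|_{L^2}\leq K2^{j/2}b\,m_j.
\]
By the location of the spectra, the low-frequency part of $\omega_j$ is $-S_{j-4}(B^\sharp\eta_j)$. Its $L^2$ norm is at most $C2^{-j}b\,m_j$, because $\|B^\sharp\|_{L^\infty}\leq C2^{-j}b$. The other part has norm at most $C2^{-j}\|\nabla\omega_j\|_{L^2}$. By interpolation, $\|\omega_j\|_{H^{1/2}}\leq Kb\,m_j$. With \eqref{eq:sharp}, this gives $E\leq Kb^2(\|u\|_{H^s}^2+\|\eta\|_{H^\sigma}^2)$, which is locally bounded.

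Since $a\geq c$ and $\|\eta\|_{L^2}\leq K$, we have $\|\eta\|_{H^\sigma}^2\leq K(1+E)$. The identity $\psi_j=\omega_j+B\eta_j$ gives \eqref{eq:psi}.

For the velocity, write $\|\cdot\|_\tau$ for the norm of $L^2((-2,0);H^\tau)$. By \eqref{eq:coer} and \eqref{eq:sharp}, for $\tau\geq0$,
\[
\|\tv_j\|_{L^2(\cS)}\leq K\big(E_j^{1/2}+2^{-j}\|\zeta^\sharp\|_{L^2}+2^{-j(\sigma+1)}+2^{-j(\tau+\eps/2)}\|\tv\|_\tau\big).
\]
Hence $\|\tv\|_{\tau'}\leq K\big((1+E)^{1/2}+\|\tv\|_\tau\big)$ for $\tau'=\min(\sigma,\tau+\eps/4)$. We know that $\|\tv\|_0\leq K$, so finitely many iterations give $\|\tv\|_\sigma^2\leq K(1+E)$.

As $v$ is curl free and divergence free,
\[
\partial_z\tB=\partial_z\rho\;\frac{\nabla\rho\cdot\nabla\tB-\dive\tV}{1+|\nabla\rho|^2},\qquad \partial_z\tV=\partial_z\rho\,\nabla\tB-\nabla\rho\,\partial_z\tB.
\]
Thus $\partial_z\tv$ is linear in $\nabla\tv$, with coefficients that are smooth functions of $\theta$. By \eqref{eq:moser}, at fixed $z$,
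\[
\|\partial_z\tv\|_{H^{\sigma-1}}\leq K\big(\|\tv\|_{H^\sigma}+\|\nabla\tv\|_{L^\infty_x}\|\zeta\|_{H^{\sigma-1}}\big).
\]
We square this and integrate in $z$, using \eqref{eq:tv}. The trace theorem then gives
\[
\|u\|_{H^s}^2\leq C\big(\|\tv\|_\sigma^2+\|\partial_z\tv\|_{\sigma-1}^2\big)\leq K(1+E).
\]
The sum in \eqref{eq:orig} is now controlled by \eqref{eq:sharp}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\begin{prop}\label{prop:energy}
Each $E_j$ is locally absolutely continuous on $[0,T)$, and almost everywhere
\[
E_j'\leq K\beta\,(E_j+m_j^2+n_j^2).
\]
\end{prop}

\begin{proof}
The expression of the $H^{1/2}$ norm by increments, together with $\alpha>\frac12$, gives
\begin{equation}\label{eq:mult}
\|a\eta_j\|_{H^{1/2}}\leq C\big(\|a\|_{L^\infty}\|\eta_j\|_{H^{1/2}}+\|a\|_{C^\alpha}\|\eta_j\|_{L^2}\big)\leq K(2^{j/2}+\beta)E_j^{1/2}.
\end{equation}

Since $D\eta=B$, the flow of the vector field $(x,y)\mapsto u(t,x)$ preserves the depth $\ell$. It maps $\Omega_4(t)$ onto $\Omega_4(t')$, and it acts on the surface as the flow of $V$. This field has Lipschitz constant at most $Cb$, so its flow changes Dirichlet integrals by a factor at most $\exp(C\int_t^{t'}b)$. By the Dirichlet principle, the forms $\widehat q_t(f)=q_t(f\circ X_t^{-1})$ therefore satisfy
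\[
|\widehat q_{t'}(f)-\widehat q_t(f)|\leq K\,\widehat q_t(f)\int_t^{t'}b\qquad(t\leq t').
\]
By Proposition~\ref{prop:dyn} and \eqref{eq:mult}, the time derivative $(F_j-a\eta_j)\circ X_t$ of $\omega_j\circ X_t$ is locally integrable with values in $H^{1/2}$. So $q(\omega_j)=\widehat q_t(\omega_j\circ X_t)$ is locally absolutely continuous, and
\[
\frac{\mathrm d}{\mathrm dt}\,q(\omega_j)\leq Kb\,q(\omega_j)+2q(\omega_j,F_j)-2q(\omega_j,a\eta_j).
\]
By \eqref{eq:Da} we have $|Da|\leq Kb$. Differentiating along the flow, we find
\[
\frac{\mathrm d}{\mathrm dt}\int a\eta_j^2=\int(Da-a\dive V)\,\eta_j^2+2\int\big(\partial_t\eta_j+\dive(V\eta_j)\big)a\eta_j.
\]
Add these two relations. Their last terms cancel up to the error in \eqref{eq:kin} with $f=a\eta_j$. Using Proposition~\ref{prop:dyn} and \eqref{eq:mult}, we obtain
\[
E_j'\leq KbE_j+Kb\,m_jE_j^{1/2}+K\lambda_j(2^{j/2}+\beta)\,n_jE_j^{1/2}.
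\]
It remains to observe that $\lambda_j2^{j/2}\leq\beta$ and $\lambda_j\leq1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T<\infty$ and that the three quantities are finite, so that the preceding sections apply. Integrate Proposition~\ref{prop:energy} in time, multiply by $2^{2j\sigma}$ and sum over $j$. By \eqref{eq:orig},
\[
E(t)\leq E(0)+K\int_0^t\beta\,(1+E)\dd\tau.
\]
The function $E$ is locally bounded and $\beta\in L^1(0,T)$. By Gr\"onwall's lemma, $E$ is bounded on $[0,T)$, and so are $\|\eta\|_{H^{s+1/2}}$ and $\|u\|_{H^s}$. Then $D\psi=\frac12|u|^2-g\eta$ is bounded in $L^2$. Integrating along $X_t$ bounds $\|\psi\|_{L^2}$, and \eqref{eq:psi} bounds $\|\psi\|_{H^{s+1/2}}$.

Thus the solution is bounded in $\mathcal H^s$, while $h(t)$ and $c(t)$ are bounded below. Theorem~\ref{thm:local}, applied at a time close enough to $T$, extends the solution beyond $T$. This contradicts the maximality of $T$.
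\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dP}]
By Theorem~\ref{thm:main}, the $L^1_t$ norm of $\|u\|_{W^{1+\eps,\infty}}$ is infinite. This norm appears in the second and third lists. Since $T<\infty$, the $L^3_t$ norm in the first list is infinite as well.
\end{proof}

\appendix
\section{Littlewood-Paley calculus}\label{ap:LP}

Fix a radial $\kappa\in C_c^\infty(\R^d)$ with $0\leq\kappa\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $S_j=\kappa(2^{-j}D_x)$ and $\Delta_j=S_j-S_{j-1}$. These operators act in $x$ only. The kernel of $\Delta_j$ is $k_j=2^{jd}k(2^j\cdot)$, where $k$ is a Schwartz function with spectrum in $\{\frac12\leq|\xi|\leq2\}$. In particular, $\int k_j=0$.

For a given $j\geq1$, write $f^\flat=S_{j-4}f$ and $f^\sharp=f-f^\flat$, leaving the index implicit. Then $\Delta_jf=\Delta_jf^\sharp$, and by Plancherel's theorem
\begin{equation}\label{eq:sharp}
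\|f^\sharp\|_{L^2}\leq C2^{-j\tau}\|f\|_{H^\tau}\quad(\tau\geq0),\qquad \sum_{j\geq1}2^{2j\tau}\|f^\sharp\|_{L^2}^2\leq C\|f\|_{H^\tau}^2\quad(\tau>0),
\end{equation}
with constants depending on $\tau$. We also use the standard descriptions of Sobolev and H\"older norms by dyadic blocks, and Moser's tame estimate \cite[Chapter~2]{BCD}: if $\tau>d/2$ and $\mathcal M$ is smooth, there is a nondecreasing function $\mathcal F$ such that
\begin{equation}\label{eq:moser}
\|\mathcal M(\theta)w\|_{H^\tau}\leq\mathcal F(\|\theta\|_{L^\infty})\big(\|w\|_{H^\tau}+\|w\|_{L^\infty}\|\theta\|_{H^\tau}\big).
\end{equation}

Let $\delta f=f(x')-f(x)$, and define
\[
|f|_j=\sup_{x,x'}\frac{|\delta f|}{1+2^j|x-x'|},\qquad \Pi_j(f_1,\dots,f_p)(x)=\int k_j(x-x')\,\delta f_1\cdots\delta f_p\dd x'.
\]
For vector arguments, $\Pi_j$ is taken on all choices of components. We have $|f|_j\leq C2^{-jr}\|f\|_{C^r}$ for $0<r<1$, and $|f|_j\leq2^{-j}\|\nabla f\|_{L^\infty}$. Expanding the increments gives the product formula
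\begin{equation}\label{eq:leibniz}
\Delta_j(f_1f_2)=f_1\Delta_jf_2+f_2\Delta_jf_1+\Pi_j(f_1,f_2).
\end{equation}

\begin{lem}\label{lem:Pi}
For $1\leq p\leq3$ and bounded functions $f_i\in L^2$,
\[
\|\Pi_j(f_1,\dots,f_p)\|_{L^2}\leq C\sum_{i=1}^p\|f_i^\sharp\|_{L^2}\prod_{l\neq i}|f_l|_j.
\]
The same estimate holds with $k_j$ replaced by $2^{-j}\nabla k_j$.
\end{lem}

\begin{proof}
Split each $f_i$ as $f_i^\flat+f_i^\sharp$, and note that $|f_i^\flat|_j+|f_i^\sharp|_j\leq C|f_i|_j$. As a function of $x'$, the product $\delta f_1^\flat\cdots\delta f_p^\flat$ has spectrum in $\{|\xi|\leq3\cdot2^{j-3}\}$. This ball does not meet the spectrum of the kernel, so this term contributes zero.

Every other term contains a factor $\delta f_i^\sharp$. For fixed $x-x'$, its $L^2$ norm is at most $2\|f_i^\sharp\|_{L^2}$. Each remaining factor is bounded by $C(1+2^j|x-x'|)|f_l|_j$. We conclude by Minkowski's inequality, since $\int|k_j(x)|(1+2^j|x|)^2\dd x\leq C$, and likewise for $2^{-j}\nabla k_j$.
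\end{proof}

\end{document}
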